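\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}_2}
\newcommand\wt{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{TMain}{Theorem \ref{T:Main}}
\newtheorem*{THidden}{Theorem \ref{T:Hidden}}
\newtheorem*{TWrap}{Theorem \ref{T:Wrap}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Prime homogeneously adequate virtual links]{Primeness of homogeneously adequate virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kindred proved that an alternating link in a thickened surface is pairwise prime unless its diagram is visibly composite. We extend this to homogeneously adequate diagrams, which include the reduced alternating, semi-adequate, and positive ones, under one condition that holds for every checkerboard colorable diagram. A positive diagram with six crossings shows that the condition cannot be dropped. Without the condition, we show that homogeneously adequate cellular diagrams have minimal genus, display local primeness, and realize the wrapping number of the link about every essential circle. Along the way, we prove the categorified wrapping number conjecture for annular links with a homogeneous, loopless state.
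\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A link $L$ in a thickened surface $\Sigma\times I$ of positive genus can be composite in three ways. It can contain a local knot, it can meet an essential separating vertical annulus twice, or it can meet each of a separating pair of vertical annuli once. A nonstabilized link with no nontrivial decomposition of these kinds is called \emph{pairwise prime}. This is the notion that corresponds to primeness of virtual links \cite{mat,kindred}.

Menasco showed that primeness of a classical alternating link can be read from its diagram \cite{men84}. Adams et al.\ and Howie--Purcell did the same for local knots in alternating links on surfaces \cite{adamsetal,hp20}. Kindred then proved that a reduced cellular alternating diagram is pairwise prime if and only if its link is \cite[Theorem 6.4]{kindred}. In $S^3$, Menasco's theorem also holds for positive diagrams (Ozawa \cite{oz02}), semi-adequate diagrams (Futer--Kalfagianni--Purcell \cite{fkp}), and alternative diagrams (Feller--Lewark--Orbegozo Rodriguez \cite{flo24,flo25}). These classical results concern only spheres, and we know of no earlier extension of Kindred's theorem to any of these classes.

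We treat all of them at once. Call a Kauffman state \emph{homogeneously adequate} if all crossings in each complementary region of its circles are smoothed the same way, and if no state curve in the universal cover abuts itself at a crossing. Call an edge of the diagram \emph{exceptional} if it has the same face on both sides and, in addition, some crossing joins one side of its state circle to the other side. We show:

\begin{TMain}
Let $D\subset\Sigma$ be a reduced cellular diagram of $L$ with a homogeneously adequate state. Then $(\Sigma,L)$ is nonstabilized, and:
\begin{enumerate}
\item $(\Sigma,L)$ is locally prime if and only if $D$ is weakly prime;
\item if $D$ has no exceptional edge, then $(\Sigma,L)$ is pairwise prime if and only if $D$ is pairwise prime.
\end{enumerate}
\end{TMain}

Checkerboard colorable diagrams have no exceptional edges, so part (2) contains Kindred's theorem in every positive genus. It also covers every diagram, colorable or not, that is plus- or minus-adequate in the classical sense that no circle of the all-$A$, respectively all-$B$, state abuts itself.

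One would like to remove the hypothesis from part (2). This is impossible, even for positive diagrams:

\begin{THidden}
There is a pairwise prime, positive, cellular diagram with six crossings on the torus whose link is a nontrivial bi-annular sum.
\end{THidden}

The failure is confined to one kind of decomposition: a pairwise prime, homogeneously adequate diagram can hide only a sum along two \emph{parallel} annuli (Proposition \ref{P:OnlyWay}).

Primeness concerns annuli that meet $L$ at most twice. Our second extension of Kindred's theorem allows any number of intersections. Given an essential circle $\gamma\subset\Sigma$, let $w(L,\gamma)$ be the least number of points in which $L$ meets an annulus isotopic to $\gamma\times I$. Let $w(D,\gamma)$ be the least number of points in which $D$ meets a circle isotopic to $\gamma$.

\begin{TWrap}
If a diagram $D\subset\Sigma$ of $L$ has a homogeneously adequate state, then $w(L,\gamma)=w(D,\gamma)$ for every essential circle $\gamma\subset\Sigma$. For any family of disjoint essential circles, these minima are realized simultaneously by disjoint circles.
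\end{TWrap}

In \textsection\ref{S:Wrap}, we deduce Theorem \ref{T:Wrap} from a nonvanishing theorem for annular Khovanov homology (Theorem \ref{T:Annular}). That theorem is a new case of Grigsby's categorified wrapping number conjecture; see \cite{martin}, and see \cite{ren} for the failure of the uncategorified conjecture. Daniels--Zhang proved the alternating case, among others, using classes supported on a single state \cite{dz}. Earlier, Kindred obtained nonzero classes in ordinary Khovanov homology from homogeneously adequate states \cite{plumb}. In our setting the given state may have too few essential circles, so we sum over a family of nearest states that have enough.

Wrapping numbers do not detect local knots or parallel annuli. For those, \textsection\ref{S:Walls} develops an index count in the tradition of Gabai's and Ozawa's work on Murasugi sums \cite{gabai,oz11}. The idea of playing right-veering against left-veering is due to Feller--Lewark--Orbegozo Rodriguez \cite{flo24,flo25}. We prove a combinatorial version that needs no Seifert surface. Section \ref{S:Thick} proves Theorems \ref{T:Main} and \ref{T:Hidden}, \textsection\ref{S:Virtual} translates the results to virtual links, and \textsection\ref{S:Conclude} records what remains open.

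\section{Background}\label{S:Back}

\subsection{Notation}
We use the following conventions.
\begin{itemize}
\item All objects are piecewise-linear and in general position. A \emph{circle} is a simple closed curve.
\item $\Sigma$ is a closed, connected, oriented surface of positive genus, and $I=[-1,1]$. Tildes denote lifts to the universal cover $\wt\Sigma\cong\R^2$.
\item $D\subset\Sigma$ is a diagram of a link $L\subset\Sigma\times I$. It is \textbf{cellular} if its faces are disks. It is \textbf{reduced} if no disk in $\Sigma$ has boundary meeting $D$ in just one crossing point.
\item $(\Sigma,L)$ is \textbf{nonstabilized} if every diagram of $L$ on $\Sigma$ is cellular.
\item A surface in $\Sigma\times I$ is \textbf{vertical}, with \textbf{core} $\gamma$, if it is properly isotopic to $\gamma\times I$ when $L$ is ignored. After an isotopy in a collar of $\Sigma\times\partial I$ that misses $L$, we may assume that it is isotopic to $\gamma\times I$ rel boundary.
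\item The points where a surface meets $L$ are its \textbf{punctures}.
\end{itemize}

\subsection{Decompositions of links and diagrams}
A \textbf{decomposition} of $(\Sigma,L)$ is either a separating vertical annulus with two punctures, or a separating vertical pair of annuli with one puncture each. The latter is a \textbf{bi-annular sum}. A decomposition is \textbf{local} if its core bounds a disk. It is \textbf{trivial} if it cuts off a thickened disk or annulus in which $L$ is a single unknotted arc. A nonstabilized pair is \textbf{pairwise prime} if all its decompositions are trivial, and \textbf{locally prime} if all its local ones are.

Likewise, a decomposition of $D$ is either a separating circle that meets $D$ twice, or a separating pair of disjoint circles that meet $D$ once each. It is trivial if it cuts off a disk or annulus in which $D$ is a crossingless arc. We call $D$ \textbf{pairwise prime} if all its decompositions are trivial, and \textbf{weakly prime} if those that bound disks are. No circle meets a checkerboard colorable diagram exactly once, so for such diagrams these are the definitions of \cite{kindred}.

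\begin{lemma}\label{L:Lift}
If $D$ is cellular and weakly prime, then two edges of $\wt D$ that lie between the same two faces are equal.
\end{lemma}

\begin{proof}
Take a circle $\wt\gamma$ through the two faces that meets $\wt D$ at one point of each edge, where the two points have distinct images in $\Sigma$. Its image $\gamma$ consists of two arcs in disk faces, so we may arrange that $\gamma$ has at most one double point. A double point would give a point of $\wt\gamma\cap g\wt\gamma$ for some deck transformation $g\neq1$. This set has an even number of points, and they project to distinct double points because $g^2\ne1$. Hence $\gamma$ is embedded. Being nullhomotopic, it bounds a disk, in which $D$ is a crossingless arc. Lift this disk.
\end{proof}

\subsection{Homogeneously adequate states}
A \textbf{state} $\sigma$ of a diagram chooses the $A$- or $B$-smoothing at each crossing. This gives disjoint \textbf{state circles}. At each crossing, join the two smoothed strands by a short arc, called a \textbf{rung}, whose \textbf{type} is $A$ or $B$ according to the smoothing. A rung with both ends on one state curve is a \textbf{loop}. The components of the complement of the state curves are \textbf{zones}.

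\begin{definition}\label{D:HA}
A state is \textbf{homogeneous} if, in each zone, all rungs have the same type. A state of $D\subset\Sigma$ is \textbf{homogeneously adequate} if it is homogeneous and its lift to $\wt\Sigma$ has no loops. Given such a state, an edge of $D$ is \textbf{exceptional} if it has the same face on both sides and some rung joins the two opposite sides of the state circle through that edge.
\end{definition}

We speak of the type of a zone, assigning type $A$ to zones without rungs. Our use of ``homogeneous'' follows \cite{fkp}.

\begin{example}\label{Ex:Classes}
A rung lifts to a loop only if changing its smoothing splits an inessential circle off a state circle. Thus every diagram that is $A$- or $B$-adequate in the sense of Boden--Karimi--Sikora has a homogeneously adequate state. They show that this class includes all reduced alternating diagrams \cite{bks}.

The Seifert state of an oriented diagram never lifts to a state with a loop. Indeed, each rung joins the left side of a state curve to the right side of a state curve, and each state curve separates $\wt\Sigma$. So the Seifert state is homogeneously adequate whenever it is homogeneous, as it is for positive and alternative diagrams.
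\end{example}

We will use two known results.

\begin{fact}[\cite{oz11}]\label{F:Ozawa}
A reduced diagram on $S^2$ with at least one crossing and a homogeneous, loopless state does not represent the unknot.
\end{fact}

\begin{fact}[Theorem 2.7 of \cite{hs}]\label{F:HS}
On an orientable surface, a generic closed curve that is not simple, but is homotopic to a simple one, has an embedded monogon or bigon.
\end{fact}

\section{Wrapping numbers}\label{S:Wrap}

\subsection{Diagrams on the annulus}
Annular Khovanov homology is an isotopy invariant of links in a thickened annulus \cite{aps,roberts}. We use coefficients in $\F$. If no state of a diagram has more than $k$ essential circles, then the chain complex vanishes in annular gradings above $k$, and in grading $k$ it has the following form.

Call a state \textbf{full} if it has $k$ essential circles. For a full state $s$, put
\[V_s=\F[x_o: o\text{ an inessential circle of }s]/(x_o^2),\]
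and set $x_o=0$ when $o$ is essential. Since we work over $\F$, this is the exterior algebra on the span of the $x_o$. The complex is $\bigoplus_{s\text{ full}}V_s$. Its differential $d$ has one term for each change of an $A$-smoothing to a $B$-smoothing that takes a full state to a full state. If the change merges $o$ and $o'$, the term is the quotient by $x_o+x_{o'}$. If it splits a circle into $o$ and $o'$, the term is multiplication by $x_o+x_{o'}$.

\begin{theorem}\label{T:Annular}
Let $E$ be a link diagram on an annulus with a homogeneous, loopless state $\sigma$. Let $k$ be the least number of points in which a spanning arc of the annulus meets $E$. Then the annular Khovanov homology of $E$ is nonzero in annular grading $k$. Hence every meridian disk of the thickened annulus meets the link at least $k$ times.
\end{theorem}

\begin{proof}
A meridian disk with $m$ punctures gives a diagram that meets a spanning arc $m$ times, and so forces the homology to vanish above grading $m$. It therefore suffices to prove the first claim.

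\emph{Step 1: Full states exist.} No state has more than $k$ essential circles. Label each face by the least number of times a path from the inner boundary to that face must cross $E$. The labels of adjacent faces differ by exactly one, by checkerboard colorability. Label each edge by the average of the labels on its two sides. Up to a constant, the face labels around a crossing are $0,1,0,1$ or $0,1,2,1$, so some smoothing joins edges with equal labels. In the resulting state, the circles with any one of the labels $\frac12,\frac32,\dots,k-\frac12$ separate the two boundary components. So this state is full.

\emph{Step 2: Nearest full states.} Call a rung of a state \emph{switched} if the state differs from $\sigma$ at that crossing. Let $\mathcal M$ be the set of full states with the fewest switched rungs. Changing one smoothing lowers the number of essential circles only if it merges two essential circles. Therefore, in any $s\in\mathcal M$,
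\begin{equation}\label{E:Switched}
\text{each switched rung joins two distinct essential circles.}
\end{equation}
In particular, each inessential circle of $s$ is a circle of $\sigma$, and $s$ agrees with $\sigma$ on the disk it bounds.

Suppose $e$ is a loop of $s\in\mathcal M$. By \eqref{E:Switched} and the looplessness of $\sigma$, it is unswitched and lies on an essential circle. Switching $e$ splits that circle into an essential circle $o'$ and an inessential circle $o$, giving a full state $t$. Some switched rung $f\neq e$ touches $o$, since otherwise $e$ would be a loop of $\sigma$.

We claim that $f$ is unique. By \eqref{E:Switched}, any such $f$ joins $o$ to an essential circle other than $o'$. The circle $o$ lies in one complementary annulus of the essential circles of $t$, and $o'$ is one boundary component of that annulus. So every such $f$ leads to the other boundary component. If there were two such rungs, unswitching both would be a merge followed by a split. The result would be a full state with fewer switched rungs than $s$, which is impossible.

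Unswitching $f$ in $t$ gives a state $s'\in\mathcal M$ in which $f$ is a loop. We call $(s,e)\leftrightarrow(s',f)$ an \emph{exchange}. It is an involution without fixed points, and $s$ and $s'$ have the same inessential circles. In $t$, both $e$ and $f$ leave $o$ on its outside. Hence a pushoff of $o$ to its inside misses the circles of $\sigma$ and runs alongside the rungs of $\sigma$ at both crossings. These two rungs thus lie in one zone of $\sigma$ and have the same type. Call this the type of the exchange.

Fix $s_0\in\mathcal M$. Let $\mathcal M_A$ be the set of states reachable from $s_0$ by exchanges of type $A$, and define $\mathcal M_B$ likewise. The two kinds of exchange alter disjoint sets of crossings, so $\mathcal M_A\cap\mathcal M_B=\{s_0\}$. All these states have the same algebra $V=V_{s_0}$.

\emph{Step 3: Linear algebra.} To a rung of $\sigma$ joining circles $o$ and $o'$, assign $x_o+x_{o'}\in V$, where $x_o=0$ unless $o$ is an inessential circle of $s_0$. Let $U_A$ and $U_B$ be the spans of the vectors assigned to the rungs of types $A$ and $B$.

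For an inessential circle $o$ of $s_0$, let $\varphi_o$ be the functional on linear forms that sums the coefficients of $o$ and of all circles inside $o$. These functionals form a basis of the dual space, by triangularity. The functional $\varphi_o$ vanishes on the vector of a rung unless the rung is attached to $o$ from outside. All such rungs lie in one zone, so $\varphi_o$ vanishes on $U_A$ or on $U_B$. Hence $U_A\cap U_B=0$.

Let $\omega\in V$ be the product of a basis of $U_A$. Every nonzero element of $U_A$ divides $\omega$, and $\omega$ is not in the ideal $(U_B)$. Choose a linear map $\psi:V\to\F$ that vanishes on $(U_B)$ and has $\psi(\omega)=1$.

\emph{Step 4: A nonzero class.} Let $z$ be the chain with component $\omega$ at each state of $\mathcal M_A$ and no other components. Let $\Psi$ be the functional that applies $\psi$ to the components at the states of $\mathcal M_B$ and adds the results. Then $\Psi(z)=1$. It remains to show that $dz=0$ and $\Psi\circ d=0$.

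By \eqref{E:Switched}, a term of $d$ leaving $s\in\mathcal M_A$ comes from an unswitched rung $e$ of type $A$. If $e$ is not a loop, the term is the quotient by a nonzero element of $U_A$, which kills $\omega$. If $e$ is a loop, the term sends $\omega$ to $x_o\omega\in V_t$. This cancels with the contribution of the exchanged pair $(s',f)$. So $dz=0$.

Similarly, a term entering $s\in\mathcal M_B$ comes from an unswitched rung $e$ of type $B$. If $e$ is not a loop, the term is a split, with image in $(U_B)$. If $e$ is a loop, the term is the map $V_t\to V$ that sets $x_o=0$. The term from $t$ to $s'$ is the same map, so their contributions to $\Psi\circ d$ cancel.
\end{proof}

\subsection{Diagrams on closed surfaces}

\begin{theorem}\label{T:Wrap}
If a diagram $D\subset\Sigma$ of $L$ has a homogeneously adequate state, then $w(L,\gamma)=w(D,\gamma)$ for every essential circle $\gamma\subset\Sigma$. For any family of disjoint essential circles, these minima are realized simultaneously by disjoint circles.
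\end{theorem}

\begin{proof}
Write $w=w(L,\gamma)$. Clearly $w\le w(D,\gamma)$. Take a homeomorphism $h$ of $\Sigma\times I$, isotopic to the identity rel boundary, such that $h(\gamma\times I)$ has $w$ punctures. Lift the isotopy to obtain $\wt h$. Let $g$ generate the stabilizer of a lift $\wt\gamma$. Fix $u\in\wt\gamma\setminus\wt D$, and let $J_n\subset\wt\gamma$ be the segment from $u$ to $g^nu$.

By isotopy extension, there is a compactly supported homeomorphism $\phi$ of $\wt\Sigma\times I$, fixed on the boundary, that returns $\wt h(u\times I)$ to $u\times I$. For large $n$, the maps $\phi$ and $g^n\phi g^{-n}$ have disjoint supports. Applying both to $\wt h(J_n\times I)$ gives an embedded disk $\Delta_n$ with the same boundary as $J_n\times I$. It meets $\wt L$ at most $nw+C$ times, where $C$ is independent of $n$.

Choose a disk $X\subset\wt\Sigma$, with $\partial X$ disjoint from the rungs, such that $\Delta_n\subset\operatorname{int}(X)\times I$. Double $X$ along its boundary, together with its state curves and rungs, and give each reflected rung the type of the original. This defines a diagram on a sphere that extends $\wt D\cap X$, together with a state. Each circle and each zone of that state folds into a single curve or zone in $\wt\Sigma$. So the state is homogeneous and loopless.

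Delete small disks around $u$ and $g^nu$ from the sphere. Then $\Delta_n$ becomes a meridian disk of a thickened annulus. By Theorem \ref{T:Annular}, some arc from $u$ to $g^nu$ meets the doubled diagram at most $nw+C$ times. Fold this arc into $X$ and project it to the annulus $\wt\Sigma/\langle g\rangle$. We get a closed curve of winding number $n$. Smoothing its double points according to its orientation gives at least $n$ disjoint essential circles. If $n>C$, one of them meets the diagram at most $w$ times. Thus some closed curve in $\Sigma$ homotopic to $\gamma$ meets $D$ at most $w$ times.

Among such curves, take one with the fewest double points. Deleting a monogon, or exchanging the two sides of a bigon, removes double points without adding intersections with $D$. So the curve is simple by Fact \ref{F:HS}, and $w(D,\gamma)\le w$.

For the last claim, choose minimizing circles with the fewest mutual intersections. If two of them meet, they cobound a bigon whose interior misses both. Exchanging its sides preserves the isotopy classes and the total intersection with $D$, so both circles remain minimizing. This removes two mutual intersections, a contradiction.
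\end{proof}

\section{Walls, routes, and veering}\label{S:Walls}

Throughout this section, $D$ is cellular and has a fixed homogeneously adequate state.

\subsection{Walls and bands}
Position $L$ as one does to construct checkerboard surfaces. Thus $L$ lies in $\Sigma\times\{0\}$ except very near the crossings, a short vertical arc joins the two strands at each crossing, and each face is a disk bounded by arcs of $L$ and vertical arcs.

At a crossing, the smoothing joins two of the four corners of faces. The other two corners meet along the vertical arc and form a half-twisted \textbf{band}, which represents the rung. The two arcs that cut these corners from their faces are the \textbf{feet} of the rung. From now on, we remove the bands from the faces. Each face then belongs to one zone. Each state circle lies in $\Sigma\times\{0\}$ and consists alternately of feet and arcs of $L$. We identify these arcs with the edges of $D$.

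To each state circle $c$ we attach a \textbf{wall} $W_c$. If $c$ is essential, let $W_c=c\times I$. If $c$ bounds a disk $X_c$, let $W_c=\partial(X_c\times[-t_c,t_c])$. Here the numbers $t_c\in(\frac12,1)$ are smaller for inner circles, so that the walls are disjoint. The circle $c$ divides $W_c$ into an \textbf{upper} and a \textbf{lower half-wall}.

Let $W$ be the union of all walls and bands. Then $W$ is connected and contains $L$. Since $D$ is cellular, $\pi_1(W)\to\pi_1(\Sigma\times I)$ is onto. The bands and the upper half-walls form an embedded surface $F^+$, bounded by $L$ and by circles in $\Sigma\times\{1\}$. The bands and the lower half-walls form a similar surface $F^-$.

Cut $\wt\Sigma\times I$ along $\wt W$. This gives one \textbf{chamber} for each zone $Z\subset\wt\Sigma$, and the faces of $Z$ are disjoint, properly embedded disks in that chamber. A path in the chamber spells a \textbf{word} in the free group on these faces: write $r$ when it passes up through the face $r$, and $r^{-1}$ when it passes down. A nullhomotopic loop spells a trivial word.

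\subsection{Routes}\label{S:Routes}
Fix a zone $Z\subset\wt\Sigma$. Orient each state curve in $\partial Z$ so that $Z$ lies on its left. Whether it is a circle or a line, its points acquire a cyclic order. These curves are the \textbf{rims} of $Z$.

We allow one variation. Two lines in $\partial Z$ that are \emph{not joined by a rung} may be declared a single rim, cyclically ordered by traversing one line and then the other. With or without this variation:
\begin{enumerate}[label=(R\arabic*)]
\item Each rung in $Z$ joins two distinct rims.
\item Let $\zeta$ be an arc in a face $r$ of $Z$ with both ends on one rim $\rho$. Then $\zeta$ divides $Z$ into two \emph{sides}, which meet $\rho$ in the two cyclic intervals determined by $\partial\zeta$. Each rung, each face other than $r$, and each rim other than $\rho$ lies on one side.
\end{enumerate}
For (R2), note that $\zeta$ separates the component of $\wt\Sigma\setminus\rho$ containing $Z$. These arcs play the role of the non-prime arcs of \cite{fkp}.

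Each side of a half-twisted band leads from a lower half-wall at one foot to an upper half-wall at the other. On the way it crosses the boundary of exactly one face, and the sense of the twist determines which. For one type of zone the rule is:
\begin{itemize}
\item a path leaving a lower half-wall along a band spells $r$, where $r$ is the face just \emph{before} the foot from which it leaves;
\item a path leaving an upper half-wall along a band spells $r^{-1}$, where $r$ is the face just \emph{after} that foot.
\end{itemize}
Since the names are immaterial in this section, we call this type $A$. For type $B$, interchange upper and lower. We state arguments for type $A$ only.

A \textbf{route} is a sequence $\rho_0,e_1,\rho_1,\dots,e_n,\rho_n$ of rims and rungs of $Z$, in which $e_i$ joins $\rho_{i-1}$ to $\rho_i$, consecutive rungs are distinct, and the terms $\rho_i$ are marked alternately upper and lower. It is \textbf{empty} if $n=0$. It is \textbf{closed} if $\rho_0=\rho_n$, regardless of the marks. By the rule above, a route $\alpha$ spells a word $[\alpha]$ with alternating exponents.

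Say that a word is \emph{nontrivial mod $r$} if it remains nontrivial on setting $r=1$. For a word with alternating exponents, this happens exactly when its reduced form contains a letter other than $r^{\pm1}$.

An arc $\zeta$ as in (R2) breaks a route into \textbf{syllables}: maximal subroutes whose rungs all lie on one side. Consecutive syllables meet at $\rho$. Mod $r$, the free group is the free product of the groups generated by the faces on the two sides, and the syllables spell elements of alternate factors.

Suppose that the letters of $e_i$ and $e_{i+1}$ cancel. Then one face $s$ lies just before both of their feet on $\rho_i$, or just after both. This is where homogeneity is used. Joining these two places across $s$ gives an arc $\zeta$ that separates $e_i$ from $e_{i+1}$. We call it the \emph{arc of the cancellation}.

\begin{lemma}\label{L:Routes}
Let $\alpha$ be a nonempty route, and let $r$ be a face of $Z$ adjacent to both $\rho_0$ and $\rho_n$.
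\begin{enumerate}[label=(\alph*)]
\item If $\alpha$ is closed, then $[\alpha]$ is nontrivial mod $r$.
\item If $[\alpha]=1$, then the first letter of $\alpha$ is $r^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), induct on $n$. By (R1), $n\geq2$. If no consecutive letters cancel, the first two involve different faces, and we are done. Otherwise, take the arc of a cancellation, lying in a face $s$ with ends on a rim $\rho$. There are at least two syllables. By induction, each syllable with both ends at $\rho$ is nontrivial mod $s$.

If $\rho_0=\rho$, this applies to every syllable. The reduced form of $[\alpha]$ then contains faces from both sides, and one of them is not $r$. If $\rho_0\ne\rho$, the first and last syllables lie on the side of $\rho_0$, and all other syllables are nontrivial mod $s$. The reduced form then contains a face from the other side. That face is not adjacent to $\rho_0$, so it is not $r$.

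For (b), take the arc of the \emph{first} cancellation, again lying in $s$ with ends on $\rho$. If any syllable had both ends at $\rho$, then (a) and the normal form in a free product would give $[\alpha]\ne1$. So there are exactly two syllables, and $\rho_0$ and $\rho_n$ differ from $\rho$ and lie on opposite sides. Only $s$ can be adjacent to both, so $s=r$. The first syllable contains no cancellation and is trivial mod $s$. Hence it spells the single letter $r^{\pm1}$.
\end{proof}

\subsection{Normal surfaces}\label{S:Normal}
We consider three kinds of surface $S\subset\Sigma\times I$:
\begin{enumerate}[label=(S\arabic*),start=0]
\item a sphere disjoint from $L$;
\item a disjoint union of once-punctured annuli, each isotopic rel boundary to $\gamma\times I$ for some circle $\gamma$ that meets $D$ once, in an edge that is not exceptional;
\item a sphere with two punctures.
\end{enumerate}
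In (S1) we take $\gamma$ disjoint from the bands, so that it meets the state circles once. We always keep the punctures off the bands. A \textbf{chord} is an arc of intersection of $S$ with a half-wall. Call $S$ \textbf{normal} if:
\begin{enumerate}[label=(N\arabic*)]
\item no circle of $S\cap W$ bounds a disk in a half-wall or band;
\item every arc of $S$ in a band joins its two feet, and no lifted chord has both ends on one foot;
\item no lifted chord joins a puncture to a foot abutting the edge that contains the puncture.
\end{enumerate}
The \textbf{complexity} of $S$ is the lexicographically ordered pair consisting of the number of points of $S$ on feet and the number of components of $S\cap W$.

Suppose (N1) holds. If (N2) fails, then $S\cap F^\pm$ forms a bigon in $F^\pm$ with a foot, and we can push an innermost such bigon across the foot. If (N2) holds and (N3) fails, a chord cuts off a triangle whose other sides lie in $L$ and in a foot. Take an innermost one. The chord continues across the band parallel to $L$, so we can slide the puncture along $L$ past the band. Each move is an isotopy of $F^+$ or $F^-$, extends to an ambient isotopy that preserves $L$ and fixes $\Sigma\times\partial I$, and removes two points from the feet. So a surface that satisfies (N1) and has least complexity in its isotopy class is normal.

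Cut a normal surface $S$ along the graph $S\cap W$ into \textbf{pieces}. A \textbf{cusp} of a piece is a point where its boundary passes directly between an upper and a lower half-wall. A point of $S$ on a foot is a trivalent vertex of the graph and gives one cusp, on the side of the wall away from the band. A puncture is a bivalent vertex and gives two cusps, one on each side. The boundary of a piece crosses one face at each cusp.

If $S$ has $f$ points on feet, $p$ punctures, and $b$ points of $\partial S\cap W$, then the pieces have total Euler characteristic $\chi(S)+f/2+b/2$ and have $f+2p$ cusps. So
\begin{equation}\label{E:Index}
\sum_{\text{pieces }P}\Big(\chi(P)-\tfrac12\,\#\{\text{cusps of }P\}\Big)=\chi(S)+\tfrac b2-p.
\end{equation}
The right side is $2$ for (S0), and $0$ for (S1) and (S2).

To study disk pieces, we lift one component of $S$ at a time. An annulus lifts to a strip bounded by $\wt\gamma\times\partial I$. The circle $\gamma$ meets a single state circle $c$, once. So $\wt\gamma$ crosses distinct lifts $c_i$ of $c$, for $i\in\Z$, and passes through distinct zones $Z_i$, with $Z_i$ between $c_i$ and $c_{i+1}$. A rung from $c_i$ to $c_{i+1}$ would project to a rung joining opposite sides of $c$. There is none, because the edge that $\gamma$ crosses is not exceptional.

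\emph{We declare $c_i\cup c_{i+1}$ to be a single rim of $Z_i$.} Each arc of the strip's boundary over $Z_i$, together with the two chords adjoining it, counts as one upper or lower chord of this rim. With this convention, (N2) shows that in all three cases the boundary of a lifted disk piece follows a route from each cusp to the next.

\begin{lemma}\label{L:Bigons}
Every disk piece of a normal surface has at least two cusps. In cases \textup{(S1)} and \textup{(S2)}, every piece with a cusp is a \textbf{bigon}: a disk with exactly two cusps.
\end{lemma}

\begin{proof}
Suppose a disk piece has at most one cusp. If its boundary runs along a band, it follows a nonempty closed route. This route spells either $1$, or $r^{\pm1}$ for the face $r$ at the cusp, contrary to Lemma \ref{L:Routes}(a). If the boundary meets no band, it cannot change half-walls just once, so it has no cusp. It cannot use an arc of $\partial S$ either, since it could not then return from one wall to the other. So it is a nullhomotopic circle in a half-wall, contrary to (N1).

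Thus in cases (S1) and (S2) every term of \eqref{E:Index} is nonpositive, and hence zero.
\end{proof}

\begin{lemma}\label{L:Normal}
The complement of $L$ is irreducible. Every surface of kind \textup{(S1)} or \textup{(S2)} can be made normal by an isotopy that preserves $L$ and fixes $\Sigma\times\partial I$.
\end{lemma}

\begin{proof}
Suppose some sphere in the complement of $L$ bounds no ball there, and take such a sphere $S$ of least complexity. If (N1) failed, surgery along an innermost disk would give a simpler one. So $S$ is normal. By \eqref{E:Index} and Lemma \ref{L:Bigons}, $S$ is disjoint from $W$. The ball that $S$ bounds in $\Sigma\times I$ cannot contain $W$, which carries $\pi_1(\Sigma)$. So the ball misses $L$, a contradiction.

Now let $S$ be of kind (S1) or (S2), with least complexity in its isotopy class. If (N1) fails, take an innermost circle. It is not parallel in $S\setminus L$ to $\partial S$, which is essential in $\Sigma\times I$. It does not encircle a single puncture, since no sphere meets $L$ once. So it bounds an unpunctured disk in $S$, and irreducibility gives an isotopy that lowers the complexity. Hence (N1) holds and $S$ is normal.
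\end{proof}

\subsection{Veering}
Let $S$ be normal, of kind (S1) or (S2), and lifted as above. A \textbf{site} is a foot or a puncture.

Consider a bigon in the chamber of $Z$, with cusps $x$ and $x'$ at faces $r$ and $r'$. Its two sides follow routes $\alpha^+$ and $\alpha^-$ from $x$ to $x'$, which start in the upper and lower half-walls respectively. Let $y^+$ and $y^-$ be the sites where their first chords end. By (N2), neither is the site of $x$. Order the other sites of the rim of $x$ linearly, using the cyclic order and starting from $x$.

\begin{lemma}\label{L:Veer}
If $Z$ has type $A$, then $y^-\le y^+$, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item both routes are empty and $r=r'$;
\item $y^-$ is the foot of a rung in $Z$, and $r$ lies just before it;
\item $y^+$ is the foot of a rung in $Z$, and $r$ lies just after it.
\end{enumerate}
For type $B$, the same holds with $y^+$ and $y^-$ interchanged.
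\end{lemma}

\begin{proof}
The boundary of the bigon gives $[\alpha^-]\,(r')^{\pm1}\,[\alpha^+]^{-1}=r$. So the left side contains a letter $r$ that is both preceded and followed by a trivial word.

If this letter belongs to $\alpha^-$, then the subroute before it spells $1$ and has both ends adjacent to $r$. Either that subroute is empty, or Lemma \ref{L:Routes}(b) applies to it. In both cases $\alpha^-$ begins with $r$, which is (ii). Symmetrically, if the letter belongs to $\alpha^+$, we get (iii). If it is the letter at $x'$, then $r=r'$ and $[\alpha^-]=[\alpha^+]=1$. Either (i) holds, or Lemma \ref{L:Routes}(b) gives (ii) or (iii).

In case (i), $y^-=y^+$. Suppose that $y^+<y^-$ in case (ii) or (iii). Join $x$ by an arc $\zeta\subset r$ to a point just before $y^-$ or just after $y^+$, respectively. Then $\zeta$ separates $y^+$ from $y^-$. Follow the boundary of the bigon from $x$ back to $x$, and break it into syllables, counting $x'$ with the side on which it lies. We get a positive, even number of syllables, each beginning and ending on the rim of $x$. By Lemma \ref{L:Routes}(a), all but the one containing $x'$ are nontrivial mod $r$. In a free product, an alternating product of even length with at most one trivial term is nontrivial. This contradicts the triviality of the boundary word.
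\end{proof}

\begin{prop}\label{P:Puncture}
Suppose $D$ is weakly prime and $S$ is normal.
\begin{enumerate}
\item In case \textup{(S2)}, $S\cap W$ is a single circle made of two chords, and the lifted punctures lie on one edge of $\wt D$.
\item In case \textup{(S1)}, each annulus of $S$ meets $W$ in a single spanning arc, made of two chords through its puncture $p$. Some circle isotopic to its core meets $D$ only at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be a lifted puncture. It lies on a state curve $a$ between zones $Z$ and $Z'$. Orient $a$ as part of $\partial Z$, so that its orientation from $Z'$ is the opposite one. \emph{Assume for now that neither chord at $p$ reaches $\partial S$.} We show that these chords end at the same site, and that this site is not a foot.

If $Z$ and $Z'$ have the same type, then the two cusps at $p$ give opposite inequalities in Lemma \ref{L:Veer}. So $y^+=y^-$.

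Suppose instead that $Z$ has type $A$ and $Z'$ has type $B$. Let $\kappa$ be the component through $p$ of the intersection of the lifted surface with the wall of $a$. Then $\kappa$ is a circle. This is clear for (S2). For (S1), the curve $a$ is not a lift of $c$, because $\gamma$ joins the two sides of $c$ within one zone. So the image of $\kappa$ in $S$ is a circle disjoint from $W_c$. Such a circle is not homotopic to $\gamma$, so it lifts to a circle.

Collapse each foot on $a$ to a point, and place the sites on $\kappa$ in $\R/\Z$ according to their cyclic order. For each vertex $x$ of $\kappa$, let $\theta^\pm(x)\in(0,1)$ be the distance in the positive direction from $x$ to the other end of its upper or lower chord. Each vertex has a cusp facing $Z$ or $Z'$. Passing from $Z$ to $Z'$ reverses both the type and the order, so in either case Lemma \ref{L:Veer} gives $\theta^-(x)\le\theta^+(x)$. The two ends of any chord contribute values that sum to $1$, and $\kappa$ has equally many upper and lower chords. Therefore
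\[\sum_x\theta^-(x)=\sum_x\theta^+(x).\]
So equality holds at every vertex, and again $y^+=y^-$ at $p$.

Suppose this common site $y$ is a foot. After renaming the zones if necessary, its rung lies in $Z$. The bigon at $p$ facing $Z'$ has both routes empty, so it satisfies (i). Thus $p$ and $y$ are adjacent to the same face of $Z'$. The bigon facing $Z$ satisfies (ii) or (iii), or their analogues for type $B$. Thus a point $q$ just before or just after $y$ is adjacent to the same face of $Z$ as $p$. Now $p$ and $q$ lie between the same two faces. By Lemma \ref{L:Lift}, they lie on the same edge, contrary to (N3).

For (1), it follows that both chords at $p$ end at the other puncture. The circle they form bounds a bigon on each side, and these two bigons make up $S$. Both satisfy (i), so Lemma \ref{L:Lift} puts the punctures on one edge.

For (2), the annulus has no other puncture, so our assumption must fail. Say $p\in c_0$ and its upper chord reaches $\partial S$; the other case is symmetric. The bigon at $p$ facing $Z_0$ then has its second cusp at the translate $p'\in c_1$ of $p$. Its other side begins with the lower chord at $p$ and ends with the translate of that chord. Suppose the chord ended on a foot. If the rung lay in $Z_{-1}$, that foot would give the bigon a third cusp. If the rung lay in $Z_0$, the translated foot would. So the lower chord also reaches $\partial S$.

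The bigon is therefore the whole annulus, cut along the two chords at $p$. By (i), $p$ and $p'$ are adjacent to the same face of $Z_0$. An arc joining them in that face projects to the required circle.
\end{proof}

\section{Homogeneously adequate links in thickened surfaces}\label{S:Thick}

In \textsection\textsection\ref{S:Split}--\ref{S:Prime}, $D$ is still cellular, with a homogeneously adequate state.

\subsection{Splitness and stabilization}\label{S:Split}

\begin{prop}\label{P:Nonstab}
The pair $(\Sigma,L)$ is nonstabilized. In particular, every diagram of $L$ on $\Sigma$ is connected.
\end{prop}

\begin{proof}
Suppose a diagram $D'$ of $L$ is not cellular. Then some face of $D'$ contains a circle $\gamma$ that bounds no disk in that face. Since $D$ meets every essential circle, Theorem \ref{T:Wrap} shows that $\gamma$ is inessential in $\Sigma$. So $\gamma$ bounds a disk containing a component of $D'$. This contradicts the irreducibility in Lemma \ref{L:Normal}.
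\end{proof}

\subsection{Primeness}\label{S:Prime}

\begin{prop}\label{P:Local}
If $D$ is weakly prime, then $(\Sigma,L)$ is locally prime.
\end{prop}

\begin{proof}
Let $N\subset\Sigma\times I$ be a ball whose boundary $S$ has two punctures. Make $S$ normal. By Proposition \ref{P:Puncture}(1), $S\cap W$ bounds a disk $Q$ in a wall, where $Q$ meets no feet and meets $L$ in one arc. The connected sets $\operatorname{int}(Q)$ and $W\setminus Q$ lie on opposite sides of $S$. The second carries $\pi_1(\Sigma)$, so $N\cap W=Q$. Thus $L\cap N$ is an arc on a properly embedded disk in $N$, and so is unknotted.
\end{proof}

\begin{prop}\label{P:OnlyWay}
If $D$ is pairwise prime, then any nontrivial decomposition of $(\Sigma,L)$ consists of two annuli with isotopic cores. Moreover, these cores are isotopic to a circle that meets $D$ once, in an exceptional edge.
\end{prop}

\begin{proof}
The decomposition is not local, by Proposition \ref{P:Local}. Suppose its core is an essential separating circle or a pair of nonisotopic circles. By Theorem \ref{T:Wrap}, and because $D$ meets every essential circle, the core is isotopic to a decomposition of $D$. That decomposition cuts off neither a disk nor an annulus, contrary to assumption.

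So the decomposition is $S=A_1\cup A_2$, with isotopic cores. By Theorem \ref{T:Wrap}, they are isotopic to a circle $\gamma$ that meets $D$ once. Suppose the edge that $\gamma$ crosses is not exceptional, and let $c$ be its state circle. Using two parallel copies of $\gamma$, we may take $S$ to be a normal surface of kind (S1).

Proposition \ref{P:Puncture}(2) gives circles $\gamma_1,\gamma_2$ isotopic to $\gamma$ that meet $D$ only at the punctures $p_1,p_2$. Each consists of an arc in a disk face, so we may assume they cross at most once. Being isotopic, they are then disjoint. They form a decomposition of $D$, which must be trivial. So $p_1$ and $p_2$ lie on one edge.

The two spanning arcs of $S\cap W$ therefore cut off a rectangle $Q\subset W_c$ that meets no feet and meets $L$ in one arc. Let $N$ be the side of $S$ containing $Q$, and let $N'$ be the other side. Since $W$ is connected, $N\cap W=Q$.

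If $N$ were not a thickened annulus, then $N'$ would be one, and $\Sigma$ would have genus at least two. But $W\subset N'\cup Q$, so $\pi_1(\Sigma)$ would be generated by two elements, which is impossible. Hence $N$ is a thickened annulus. The disk $Q$ meets each of the four annuli of $\partial N$ in a spanning arc, and it contains the arc $L\cap N$. So the decomposition is trivial, a contradiction.
\end{proof}

\begin{theorem}\label{T:Main}
Let $D\subset\Sigma$ be a reduced cellular diagram of $L$ with a homogeneously adequate state. Then $(\Sigma,L)$ is nonstabilized, and:
\begin{enumerate}
\item $(\Sigma,L)$ is locally prime if and only if $D$ is weakly prime;
\item if $D$ has no exceptional edge, then $(\Sigma,L)$ is pairwise prime if and only if $D$ is pairwise prime.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{P:Nonstab}--\ref{P:OnlyWay} give the first claim and both ``if'' statements. For the converses, let $\gamma$ be a nontrivial decomposition of $D$.

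If $\gamma$ bounds a disk, the summand in that disk is a reduced classical diagram with crossings and with a homogeneous, loopless state. By Fact \ref{F:Ozawa}, $(\Sigma,L)$ is not locally prime. This proves (1).

Otherwise, $\gamma\times I$ is a nontrivial decomposition of $(\Sigma,L)$, unless $\gamma$ bounds an annulus $Y$ over which $L$ is an unknotted arc. In that case $Y$ contains crossings, since $\gamma$ is nontrivial. Glue the two boundary circles of $Y$ to get a diagram $D_1$ on a torus.

The induced state of $D_1$ is homogeneously adequate. Indeed, the state in $Y$ has exactly one arc, so only one of its complementary regions meets $\partial Y$, and no zones are merged. Also, each lifted state curve meets each lift of $Y$ in a connected set, so no lifted loops are created.

The link of $D_1$ is isotopic to a circle on the torus whose homological intersection with the core of $Y$ is $\pm1$. By Theorem \ref{T:Wrap}, some circle in that isotopy class misses $D_1$. So every cycle in $D\cap Y$ is nullhomotopic in $Y$, and some spanning arc of $Y$ misses $D$. Cutting $Y$ along this arc leaves a disk that contains crossings and whose boundary meets $D$ twice. By (1), $(\Sigma,L)$ is not locally prime, and so it is not pairwise prime.
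\end{proof}

\subsection{A hidden decomposition}

\begin{theorem}\label{T:Hidden}
There is a pairwise prime, positive, cellular diagram with six crossings on the torus whose link is a nontrivial bi-annular sum.
\end{theorem}

\begin{proof}
On $\R^2/\Z^2$, let $K_+$ and $K_-$ be the circles $x=\frac13$ and $x=\frac23$. Draw a third circle $K_0$, isotopic to $y=0$, as follows.
\begin{itemize}
\item Heading east along $y=\frac15$, it passes under $K_+$, then clasps $K_-$.
\item It returns west along $y=\frac25$ and clasps $K_+$.
\item Heading east along $y=\frac35$, it passes over $K_-$, then closes up.
\end{itemize}
A clasp consists of two crossings, one over and one under, that bound a bigon. Orient $K_\pm$ so that the two crossings outside the clasps are positive, and choose both clasps positive. Call this diagram $D$.

There are six faces, all disks. Three of them, $P_1,P_2,P_3$, lie in the strip $\frac13<x<\frac23$, just above $y=\frac15,\frac25,\frac35$ respectively. Two are the bigons $B_\pm$ at the clasps with $K_\pm$. Call the last one $O$. The twelve edges lie between the following pairs of faces:
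\begin{align*}
K_0&:\quad P_3P_1,\ \ B_-O,\ \ P_1P_2,\ \ B_+O,\ \ P_2P_3,\ \ OO;\\
K_+&:\quad P_1O,\ \ P_2B_+,\ \ P_3O;\\
K_-&:\quad P_1B_-,\ \ P_2O,\ \ P_3O.
\end{align*}
A circle that meets $D$ once crosses the edge $OO$. A circle that meets $D$ twice, in distinct edges, crosses the two edges $P_3O$. Such a circle meets $K_+$ once, so it does not separate. Hence every decomposition of $D$ meets $D$ in two points of one edge, and is trivial because $D$ is cellular. So $D$ is pairwise prime. Its link is nonstabilized, by Example \ref{Ex:Classes} and Proposition \ref{P:Nonstab}.

Now place $K_0$ at height $0$. Place $K_+$ near the top of the thickened torus and $K_-$ near the bottom, each with a thin vertical finger that hooks $K_0$ at a point $q_\pm$. Choose disjoint circles $\gamma_\pm$, isotopic to $x=0$, such that $\gamma_\pm$ crosses $K_0$ exactly once, at $q_\pm$. On a torus, isotopic essential circles through a given point are isotopic relative to that point. So we can move $K_\pm$ within its own level until it lies over a thin annulus $Y_\pm$ around $\gamma_\pm$, keeping its finger over $q_\pm$.

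Then $\partial Y_+\times I$ is a separating pair of once-punctured annuli. Each side contains a closed component of the link, so this decomposition is nontrivial.
\end{proof}

\section{Homogeneously adequate virtual links}\label{S:Virtual}

A nonsplit virtual link diagram $V$ determines a cellular diagram $D$ on a closed connected surface \cite[Correspondence 4.3]{kindred}. Call $V$ homogeneously adequate if $D$ has a homogeneously adequate state. By Kuperberg's theorem, a virtual link has a unique nonstabilized representative, and this has minimal genus \cite{kup03}. Following Matveev \cite{mat}, a nonsplit virtual link is \textbf{prime} if that representative is pairwise prime; see \cite[Theorem 5.9]{kindred} for the comparison with connect sums of virtual diagrams. Local primeness is defined in the same way. Proposition \ref{P:Nonstab} and Theorem \ref{T:Main} now give:

\begin{theorem}\label{T:Virtual}
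Let $V$ be a nonsplit, homogeneously adequate diagram of a virtual link $K$, and suppose its cellular diagram $D$ lies on a surface of genus $g>0$. Then:
\begin{enumerate}
\item $K$ is nonsplit and has genus $g$. In particular, $K$ is not classical.
\item If $D$ is reduced, then $K$ is locally prime if and only if $D$ is weakly prime.
\item If $D$ is reduced and has no exceptional edge, then $K$ is prime if and only if $D$ is pairwise prime.
\end{enumerate}
\end{theorem}

For diagrams that are both $A$- and $B$-adequate, minimality of the genus also follows from minimality of the crossing number; see \cite{bks,br}. Part (1) needs only one of the two conditions, and it applies to all positive diagrams.

\section{Conclusion}\label{S:Conclude}

Homogeneity is often defined more weakly, by asking only that each block of the state graph have a single type \cite{oz11}. Theorem \ref{T:Annular} fails under that definition. On $S^2$, take a row of three state circles joined by two rungs of different types, and remove a disk from inside each end circle. Every spanning arc of the resulting annulus meets the diagram at least twice. Yet one Reidemeister II move turns the diagram into an inessential circle.

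Theorem \ref{T:Hidden} shows that pairwise primeness of the diagram is not a sufficient criterion when there is an exceptional edge. We have not found a criterion to replace it in that case. Proposition \ref{P:OnlyWay} reduces the problem to parallel annuli whose cores lie in a finite list of isotopy classes that can be read from the diagram. In our example, the decomposition appears once a ring near the top of $\Sigma\times I$ trades places with a ring near the bottom.

\begin{question}
Does every decomposition hidden by a pairwise prime, homogeneously adequate diagram become visible after an exchange of this kind, if each ring may have several strands?
\end{question}

\end{document}
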